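\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\DCOC}{{\sc Directed Component Order Connecti\-vi\-ty}}
\newcommand{\mco}{{\rm mco}}
\newcommand{\bigoh}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Search}{\textsc{Search}}

\title{Component Order Connectivity in Semicomplete Digraphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is semicomplete if any two of its vertices are adjacent. The Directed Component Order Connectivity problem asks whether $k$ vertices can be deleted from a given $n$-vertex digraph so that no strong component of what remains has more than $\ell$ vertices. Bang-Jensen, Eiben, Gutin, Wahlstr\"om and Yeo (2020) solved this problem on semicomplete digraphs in time $\bigoh(2^{16k}kn^2)$. We give a short, self-contained proof of their theorem, with the smaller bound $\bigoh(2^{12k}kn^2)$. The proof counts the surviving vertices instead of the deleted ones, and works with maximal pairs of disjoint vertex sets such that no arc goes from the second set to the first. Every solution yields a nested sequence of such pairs by an explicit formula, and one branching rule lists all the pairs needed. A few more lines show that the same algorithm runs in time $2^{2k+\bigoh(\log^2 k)}n^2$.
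\end{abstract}

\section{Introduction}

One way to measure the vulnerability of a network is to ask how many nodes must fail before it falls into small pieces. For undirected graphs this measure is called component order connectivity and is surveyed in \cite{gross13}. In a digraph $D$ the natural pieces are the strong components. We write $\mco(D)$ for the order of a largest one, and consider the following problem.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\DCOC{} (DCOC)\\
{\bf Input:} A digraph $D=(V,A)$ with $n$ vertices, and integers $\ell\ge 1$ and $k\ge 0$.\\
{\bf Question:} Does some $X\subseteq V$ with $|X|\le k$ satisfy $\mco(D-X)\le\ell$?
\end{minipage}}
\medskip

Such a set $X$ is a {\bf solution}. Deleting further vertices cannot increase $\mco$, so for $k\le n$ it is equivalent to ask for $|X|=k$. We assume throughout that $1\le k<n$: the case $k\ge n$ is trivial, and for $k=0$ one only has to compute the strong components, which takes time $\bigoh(n^2)$.

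The case $\ell=1$ is {\sc Directed Feedback Vertex Set}, which is NP-complete already on tournaments \cite{Speckenmeyer89}. G\"oke, Marx and Mnich \cite{GMM} showed that DCOC is fixed-parameter tractable with parameter $k+\ell$, and faster algorithms were given in \cite{BEGWY,NRSS}. With parameter $k$ alone the problem is W[1]-hard, even in its undirected version \cite{DDH}.

A digraph is {\bf semicomplete} if any two distinct vertices are joined by one arc or by two opposite arcs. The main theorem of Bang-Jensen, Eiben, Gutin, Wahlstr\"om and Yeo \cite[Theorem~4.1]{BEGWY} says that on this class the parameter $k$ suffices: DCOC can be solved in time $\bigoh(2^{16k}kn^2)$, whatever the value of $\ell$. To our knowledge, theirs is the only proof in the literature. We give a simpler one, which also lowers the running time; see Table~\ref{tab:res}.

\begin{table}[H]
\caption{Deterministic algorithms for DCOC on semicomplete digraphs}\label{tab:res}
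\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & number of states & running time\\ \hline
Bang-Jensen et al.\ \cite{BEGWY} & $\bigoh(2^{8k}n)$ & $\bigoh(2^{16k}kn^2)$\\
Theorem~\ref{thm:main} & $\bigoh(2^{6k}n)$ & $\bigoh(2^{12k}kn^2)$\\
Theorem~\ref{thm:fast} (same algorithm) & $2^{k+\bigoh(\log^2k)}n$ & $2^{2k+\bigoh(\log^2k)}n^2$\\ \hline
\end{tabular}
\end{center}
\end{table}

The algorithm of \cite{BEGWY} finds a shortest path in an acyclic digraph of states. A state is a bipartition of $V$ together with a minimal vertex cover of its backward arcs. It is subject to five conditions, and a transition to four more. The hard part of the proof is to turn a solution into a path. The deleted vertices must be assigned to the two sides of every bipartition, the covers must be chosen consistently so that seven properties hold, and each deleted vertex must be shown to be paid for exactly once.

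Our proof has no such step. The separating vertices are assigned to neither side, and we count the vertices that are kept. The two sides can then be enlarged freely, and enlarging them by a fixed formula makes them nested automatically (Lemma~\ref{lem:chain}). The rest becomes shorter as well. One branching rule replaces the two-stage enumeration of bipartitions and covers and its kernelization step, and one identity evaluates a transition in time $\bigoh(k)$.

Several ingredients are borrowed. We keep from \cite{BEGWY} the plan of finding an optimal path through a digraph of states, and our Lemma~\ref{lem:degrees} is a variant of the degree argument in Lemmas 4.1--4.3 there. Pilipczuk \cite{Pil} had earlier used degrees to locate separations of semicomplete digraphs, and chains of separations to compute their pathwidth. A recent preprint \cite{CF} uses degrees and vertex cover branching to show that a tournament has at most $64^sn$ minimal separators of size $s$. Formula (\ref{eq:closure}) is the usual closure associated with a binary relation \cite{GW}, and our branching rule is the textbook rule for {\sc Vertex Cover} \cite{book}. The halving argument in Theorem~\ref{thm:fast} is modelled on Yannakakis's separation of cliques from independent sets \cite{Yan}; see also \cite{CP}. None of these results is used as a black box.

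Section~\ref{sec:pre} fixes notation, Section~\ref{sec:sd} contains the whole proof, and Section~\ref{sec:c} closes with two questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Digraph Terminology and Notation}

Our digraphs are finite and have no loops or parallel arcs; we follow \cite{BG} for standard terms. The {\bf in-degree} and {\bf out-degree} of a vertex $v$ are $d^-(v)$ and $d^+(v)$. The set $N^-[v]$ consists of $v$ and its in-neighbours, and $N^+[v]$ of $v$ and its out-neighbours. For $U\subseteq V$ we put $N^-[U]=\bigcup_{u\in U}N^-[u]$ and $N^+[U]=\bigcup_{u\in U}N^+[u]$, and write $D[U]$ for the subdigraph induced by $U$. The vertex sets of the strong components of any digraph have an {\bf acyclic ordering}, in which no arc goes from a later set to an earlier one.

A semicomplete digraph on $m\ge1$ vertices has at least $\binom m2$ arcs. By averaging,
\begin{equation}\label{eq:avg}
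\text{its maximum in-degree and its maximum out-degree are both at least }(m-1)/2.
\end{equation}

\subsection{Parameterized Complexity}

A problem is {\bf fixed-parameter tractable} (FPT) with parameter $k$ if it can be solved in time $f(k)n^{\bigoh(1)}$ for a computable function $f$; see \cite{book} for background. Running times refer to the usual unit-cost RAM, with the digraph stored as an adjacency matrix.

\section{DCOC on Semicomplete Digraphs}\label{sec:sd}

We begin with the idea. If $X$ is a solution, then cutting the acyclic ordering of $D-X$ at any point gives two sets that cover all but at most $k$ vertices, with no arc from the second to the first. Each strong component lies between two consecutive cuts. There can be about $n^k$ pairs of sets of this kind, but it suffices to consider the maximal ones (Lemma~\ref{lem:chain}), and those are few and easy to list (Lemmas~\ref{lem:degrees} and~\ref{lem:list}).

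Fix an instance $(D,\ell,k)$ with $D=(V,A)$ semicomplete. A {\bf split} is a pair $(Y,Z)$ of disjoint, possibly empty, subsets of $V$ such that $|Y|+|Z|\ge n-k$ and no arc goes from $Z$ to $Y$. Its {\bf separator} $V\setminus(Y\cup Z)$ has at most $k$ vertices. A pair $(P,Q)$ {\bf contains} $(Y,Z)$ if $Y\subseteq P$ and $Z\subseteq Q$, and a split is {\bf maximal} if no other split contains it.

A {\bf chain} is a sequence of splits $(Y_0,Z_0),\dots,(Y_q,Z_q)$ such that $Y_{i-1}\subseteq Y_i$ and $Z_{i-1}\cap Y_i\ne\emptyset$ for $1\le i\le q$. Its {\bf weight} is
\[
\sum_{i=1}^q\min\{\ell,\,|Z_{i-1}\cap Y_i|\}.
\]

\begin{lemma}\label{lem:chain}
If some chain has weight at least $n-k$, then there is a solution. If there is a solution, then some chain of maximal splits has weight at least $n-k$.
\end{lemma}
\begin{proof}
Given a chain of weight at least $n-k$, choose sets $K_i\subseteq Z_{i-1}\cap Y_i$ of size $\min\{\ell,|Z_{i-1}\cap Y_i|\}$. For $i<j$ we have $K_i\subseteq Y_{j-1}$ and $K_j\subseteq Z_{j-1}$, so $K_i$ and $K_j$ are disjoint and no arc goes from $K_j$ to $K_i$. Hence $K=K_1\cup\dots\cup K_q$ has at least $n-k$ vertices, and each strong component of $D[K]$ lies in a single $K_i$. Thus $V\setminus K$ is a solution.

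Now let $X$ be a solution, and let $C_1,\dots,C_q$ be an acyclic ordering of the strong components of $D-X$. For $0\le i\le q$ put
\begin{equation}\label{eq:closure}
U_i=C_1\cup\dots\cup C_i,\qquad Z_i=V\setminus N^-[U_i],\qquad Y_i=V\setminus N^+[Z_i].
\end{equation}
Then $C_{i+1}\cup\dots\cup C_q\subseteq Z_i$. Also $U_i\subseteq Y_i$, because no vertex of $Z_i$ lies in $U_i$ or has an arc into it. So $(Y_i,Z_i)$ is a split. It is maximal: if a split $(P,Q)$ contains it, then $Q$ avoids $N^-[U_i]$ since $U_i\subseteq P$, and $P$ avoids $N^+[Z_i]$ since $Z_i\subseteq Q$. As $i$ increases, $Z_i$ shrinks and therefore $Y_i$ grows. Finally, $C_i\subseteq Z_{i-1}\cap Y_i$ and $1\le|C_i|\le\ell$, so these splits form a chain of weight at least $\sum_i|C_i|\ge n-k$.
\end{proof}

Once $|Y|$ is known, the degrees nearly determine a split $(Y,Z)$. For $0\le t\le n$ let
\[
P_t=\{v\in V: d^-(v)<t+k\},\qquad Q_t=\{v\in V: d^+(v)<n-t\}.
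\]

\begin{lemma}\label{lem:degrees}
If $(Y,Z)$ is a split with $|Y|=t$, then $(P_t,Q_t)$ contains it and $|P_t|+|Q_t|\le n+5k$.
\end{lemma}
\begin{proof}
For $y\in Y$ the set $N^-[y]$ avoids $Z$, and $|Z|\ge n-t-k$, so $y\in P_t$. For $z\in Z$ the set $N^+[z]$ avoids $Y$, so $z\in Q_t$.

As $D$ is semicomplete, all arcs from $Y$ to $Z$ are present. So a vertex of $P_t\cap Z$ has $t$ in-neighbours in $Y$, and hence fewer than $k$ in $Z$. Likewise, a vertex of $Q_t\cap Y$ has at least $n-t-k$ out-neighbours in $Z$, and hence fewer than $k$ in $Y$. By (\ref{eq:avg}), each of $P_t\cap Z$ and $Q_t\cap Y$ has at most $2k$ vertices. Adding the separator, we get $|P_t\cap Q_t|\le 5k$, and so $|P_t|+|Q_t|\le n+5k$.
\end{proof}

It remains to trim $(P_t,Q_t)$ down to a split. For $P,Q\subseteq V$, the procedure $\Search(P,Q)$ does the following.
\begin{enumerate}
\item If $|P|+|Q|<n-k$, stop.
\item If $N^-[y]\cap Q=\emptyset$ for every $y\in P$, report $(P,Q)$ and stop.
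\item Choose $y\in P$ maximizing $|N^-[y]\cap Q|$. Call $\Search(P\setminus\{y\},Q)$ and $\Search(P,Q\setminus N^-[y])$.
\end{enumerate}

\begin{lemma}\label{lem:list}
In time $\bigoh(2^{6k}kn^2)$ one can compute a list $\cL$ of $\bigoh(2^{6k}n)$ splits that includes every maximal split.
\end{lemma}
\begin{proof}
Call $\Search(P_t,Q_t)$ for each $t$ with $|P_t|+|Q_t|\le n+5k$, and let $\cL$ be the list of reported pairs. By Steps 1 and 2, each of them is a split. The sum $|P|+|Q|$ drops with every recursive call, so each of the at most $n+1$ recursion trees has depth at most $6k+1$ and $\bigoh(2^{6k})$ nodes.

Let $(Y,Z)$ be a maximal split. By Lemma~\ref{lem:degrees}, the pair of some initial call contains it. A call whose pair contains $(Y,Z)$ does not stop in Step~1. If it reaches Step~3, then the first new pair contains $(Y,Z)$ when $y\notin Y$, and the second does when $y\in Y$. So some reported split contains $(Y,Z)$, and by maximality equals it.

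For the running time, maintain the numbers $|N^-[v]\cap Q|$ for all $v\in V$. Given these, Steps 1--3 take time $\bigoh(n)$, and they can be updated in time $\bigoh(n)$ when a vertex leaves $Q$. Since $V=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_n$, setting up all the initial calls takes time $\bigoh(n^2)$. A recursive call needs the numbers only if it passes Step~1, and then at most $6k$ vertices have left $Q$. Thus each call costs $\bigoh(kn)$.
\end{proof}

The theorem of Bang-Jensen et al.\ now follows, with $12$ in place of $16$.

\begin{theorem}\label{thm:main}
DCOC on semicomplete digraphs can be solved deterministically in time $\bigoh(2^{12k}kn^2)$.
\end{theorem}
\begin{proof}
{\bf Algorithm.} Compute the list $\cL$ of Lemma~\ref{lem:list}. Form a digraph $\cD$ on $\cL$ with an arc of weight $\min\{\ell,|Z\cap Y'|\}$ from $(Y,Z)$ to $(Y',Z')$ whenever $Y\subseteq Y'$ and $Z\cap Y'\neq\emptyset$. Answer YES if and only if $\cD$ has a path of weight at least $n-k$.

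\medskip\noindent
{\bf Correctness.} The paths of $\cD$ are exactly the chains of splits from $\cL$, and $\cL$ includes all maximal splits. So the answer is correct by Lemma~\ref{lem:chain}.

\medskip\noindent
{\bf Construction of $\cD$.} With each split $(Y,Z)$ in $\cL$, store $|Y|$, a membership array for $Y$, and a list of the vertices of its separator. This takes time $\bigoh(n)$ per split. Let $(Y,Z)$ and $(Y',Z')$ have separators $S$ and $S'$. Since $Y,S,Z$ partition $V$,
\[
r:=|Y'|-|Y|-|S\cap Y'|\;=\;|Z\cap Y'|-|Y\setminus Y'|.
\]
We claim that there is an arc from $(Y,Z)$ to $(Y',Z')$ if and only if $r>0$ and $Y\cap S'=\emptyset$. If the arc exists, then both conditions clearly hold, and its weight is $\min\{\ell,r\}$. Conversely, suppose they hold. As $r>0$, there is a vertex $u\in Z\cap Y'$. A vertex $v\in Y\cap Z'$ would be distinct from $u$ and non-adjacent to it, because $uv$ would go from $Z$ to $Y$ and $vu$ from $Z'$ to $Y'$. As $D$ is semicomplete, no such $v$ exists. So $Y$ avoids both $Z'$ and $S'$, that is, $Y\subseteq Y'$, and the claim is proved.

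Scanning $S$ and $S'$ computes $r$ and tests both conditions in time $\bigoh(k)$. The digraph $\cD$ is acyclic, since $|Y|$ increases along each arc, so a heaviest path can be found in time linear in its size. After $\cL$ has been computed, we therefore spend time $\bigoh(n|\cL|+k|\cL|^2)=\bigoh(2^{12k}kn^2)$.
\end{proof}

As in \cite{BEGWY}, the theorem also covers the parameters $k+\ell$ and $n-\ell$, the latter because every instance with $k\ge n-\ell$ has a solution.

So far any $y\in P$ with $N^-[y]\cap Q\ne\emptyset$ would have served in Step~3. Using the maximality of $|N^-[y]\cap Q|$ gives a better bound.

\begin{theorem}\label{thm:fast}
The algorithm of Theorem~\ref{thm:main} runs in time $2^{2k+\bigoh(\log^2k)}n^2$.
\end{theorem}
\begin{proof}
Call $|P|+|Q|-n$ the {\bf excess} of $\Search(P,Q)$. For $e\ge0$, let $T(e)$ be the largest number of leaves in the recursion tree of a call of excess at most $e$. Then $T$ is non-decreasing, and $T(0)\le2^{k+1}$ because such a tree has depth at most $k+1$ when $e=0$.

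A call of excess $e\ge1$ has $|P\cap Q|\ge e$. By (\ref{eq:avg}) applied to $D[P\cap Q]$, it reaches Step~3 and chooses $y$ with $|N^-[y]\cap Q|\ge(e+1)/2$. Its two recursive calls thus have excess $e-1$ and at most $e'=\lfloor(e-1)/2\rfloor$, so $T(e)\le T(e-1)+T(e')$. Expanding the first term repeatedly gives $T(e)\le T(0)+e\,T(e')\le(e+1)T(e')$. Since $e'+1\le(e+1)/2$, induction yields
\[
T(e)\le 2^{k+1}(e+1)^{\log_2(e+1)}.
\]
The initial calls have excess at most $5k$, and a binary tree in which every internal node has two children has fewer internal nodes than leaves. Hence $2^{6k}$ may be replaced by $T(5k)\le2^{k+\bigoh(\log^2k)}$ in Lemma~\ref{lem:list}, and $2^{12k}$ by $T(5k)^2$ in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}\label{sec:c}

The quadratic dependence on $n$ is optimal for deterministic algorithms \cite{BEGWY}, but the dependence on $k$ may not be. Our algorithm has $2^{k+o(k)}n$ states and examines all pairs of them. Can DCOC on semicomplete digraphs be solved in time $2^{k+o(k)}n^2$? Further, the exclusion of time $2^{o(k)}n^{\bigoh(1)}$ in \cite{BEGWY} is conditional on the Exponential Time Hypothesis, refutations of which have recently been announced (see \cite{KPSXZ}). Would a subexponential algorithm for 3-SAT give one for this problem?

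\end{document}
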